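\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{booktabs,tabularx}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Nc}{\mathscr N}
\newcommand{\F}{\mathcal F}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Sign changes of Fourier coefficients of cusp forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F30; Secondary: 11F11, 11F37, 11N36}
\keywords{Sign change, Fourier coefficients, cusp forms, Poincar\'e series, Selberg sieve}

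\begin{document}

\begin{abstract}
Das and Sarkar have counted the sign changes of the Fourier coefficients of any cusp form on $\Gamma_1(N)$ with real coefficients, up to a constant factor in integral weight and up to a factor $X^\eps$ in half-integral weight. We give a short proof of their theorem and of its square-free refinement. One inequality, obtained from the norm of a Poincar\'e series, supplies the cancellation in every weight, and lacunary and non-lacunary forms are treated together. The proof gives the interval $[X,2X]$ in half-integral weight as well.
\end{abstract}

\maketitle

\section{Introduction}

When the Fourier coefficients of a cusp form are real, one expects the non-zero ones to change sign a positive proportion of the time. Matom\"aki and Radziwi\l\l{} \cite{MR15} proved this for Hecke eigenforms of level one; see \cite{Jaa26} for recent work on eigenforms of higher rank. In half-integral weight, Lester and Radziwi\l\l{} \cite{LR21} obtained $X^{1-\eps}$ sign changes up to $X$ for eigenforms in the plus space of level $4$. J\"a\"asaari, Lester and Saha \cite{JLS23} did the same for all forms in the plus space of level $4N$, with $N$ odd and square-free.

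Das and Sarkar \cite{DaS26} recently removed all assumptions on the weight, the level and the Hecke action. Their proof runs through several cases, each with its own tools. The aim of this paper is to prove their theorem by a shorter and more uniform argument.

\subsection{Statement of the results}
Let $\kappa\in\frac12\Z$ be positive, with $4\mid N$ if $\kappa\notin\Z$, and let
\[
f(z)=\sum_{n\ge1}a_f(n)e(nz)\in S_\kappa(\Gamma_1(N)),\qquad e(z)=e^{2\pi iz},
\]
have real coefficients. Sign changes of a sequence are always counted after its zero terms have been discarded. We write $\Nc_f(X)$ for the number of non-zero terms of $(a_f(n))_{X\le n\le 2X}$ and $\Sc_f(X)$ for its number of sign changes. The same counts over the square-free $n$ prime to $2N$ are $\Nc_f^\flat(X)$ and $\Sc_f^\flat(X)$. Trivially $\Sc_f\le\Nc_f$ and $\Sc_f^\flat\le\Nc_f^\flat$.

Let $\mathcal U_\kappa(N)$ be the space of cusp forms which are combinations of unary theta series, and let $S_\kappa^*(\Gamma_1(N))$ be its orthogonal complement. The space $\mathcal U_\kappa(N)$ is zero unless $\kappa\in\{\frac12,\frac32\}$.

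\begin{thm}\label{th:main}
Let $0\ne f\in S_\kappa(\Gamma_1(N))$ have real coefficients. For every $\eps>0$ and all sufficiently large $X$,
\[
\Sc_f(X)\gg
\begin{cases}
\Nc_f(X)&\text{if } f\in\mathcal U_\kappa(N),\\
X^{1-\eps}&\text{if } f\notin\mathcal U_\kappa(N),\\
\Nc_f(X)&\text{if }\kappa\in\Z.
\end{cases}
\]
\end{thm}

This will be deduced from the following statement about square-free indices.

\begin{thm}\label{th:flat}
Let $\kappa\ge1$ and let $f\in S_\kappa^*(\Gamma_1(N))$ have real coefficients. Assume that
\begin{equation}\label{H}
a_f(n_0)\ne0\quad\text{for some $n_0$ prime to $2N$.}\tag{H}
\end{equation}
Then $\Sc_f^\flat(X)\gg X^{1-\eps}$ for every $\eps>0$ and all sufficiently large $X$. If $\kappa\in\Z$, then moreover
\[
\Sc_f^\flat(X)\asymp\Nc_f^\flat(X)\asymp\Nc_{f^\circ}(X),
\]
with $f^\circ$ as in \eqref{eq:decomp}.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{DaS26}, with one small gain: for $\kappa\notin\Z$ the interval there is $[X,MX]$, for some $M\ge2$ depending on $f$. Theorem \ref{th:flat} is the one-variable input for the result of \cite{DaS26} on Siegel cusp forms at odd square-free discriminants. We do not repeat that application, and we do not treat the separate results of \cite{DaS26} on prime indices.

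\subsection{Idea of the proofs and relation to earlier work}
We keep the strategy of \cite{MR15}, which is to multiply the coefficients by non-negative weights and compare signed and unsigned sums over short intervals. The simplification comes from four changes.

First, the signed sums are controlled in all weights by Lemma \ref{le:horo}, a statement about bounded functions on $\Gamma_1(L)\backslash\HH$. Its proof uses only Cauchy--Schwarz and Weil's bound, and the dependence on $L$ is explicit. The use of Poincar\'e series for shifted convolutions goes back to Selberg \cite{Sel65}; see \cite{LY25} for a related reduction in degree two.

Secondly, we use smooth Selberg weights in place of Brun's. A Fourier integral bounds them by multiplicative functions, a device familiar from \cite[Appendix D]{GT10} and \cite{Pol14}.

Thirdly, we never determine how often a Hecke eigenvalue vanishes. As in \cite{MR15}, one Euler product appears in both the upper and the lower bound, so it need not be evaluated. CM forms and forms of weight one then need no separate treatment.

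Finally, in half-integral weight a matrix identity shows that the multiples of a prime $p$ not dividing the level carry exactly $1/p$ of the mean square of the coefficients. For all but finitely many $p$ this follows from work of Duke and Iwaniec \cite{DI90}, and the way we pass from it to square-free indices is Saha's \cite{Sah13}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
Step & In \cite{DaS26} & Here\\
\midrule
Cancellation, $\kappa\in\Z$ & Harcos's theorem \cite{Har03}, uniformly in the level & Lemma \ref{le:horo}\\
Cancellation, $\kappa\notin\Z$ & Jutila's circle method, or mean squares of $L$-series & Lemma \ref{le:horo}\\
Vanishing coefficients & Serre's theorems, Chebotarev, CM theory & no case distinction\\
Square-free mean square, $\kappa\notin\Z$ & adapted from earlier papers & Lemmas \ref{le:p} and \ref{le:moments}\\
Removing \eqref{H}, $\kappa=3/2$ & Duke's bound & commuting Hecke operators\\
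\bottomrule
\end{tabularx}
\smallskip
\caption{Comparison of the two proofs.}
\end{table}

From \cite{DaS26} we take the normalising factor $V(a)$ and the lower bound in Section \ref{se:int}, and the use of $U_t$ in Section \ref{se:deduce}. Like \cite{LR21,JLS23,DaS26}, we rely on the theorems of Waldspurger and Heath-Brown for a fourth moment in half-integral weight. No result of \cite{DaS26} is assumed.

\section{Notation and preliminaries}

The letter $p$ denotes a prime, and $\tau$, $\mu$, $\varphi$ are the divisor, M\"obius and Euler functions. The parameter $X$ is large, and implied constants may depend on $f$, $N$ and $\eps$. In integral weight, replacing $N$ by $4N$ changes neither theorem, so \emph{we assume throughout that $4\mid N$}. We write $\F$ for the set of square-free positive integers prime to $N$.

This section lists the standard results that we use.

\subsection{Elliptic modular forms}
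A form $f\in S_\kappa(\Gamma_1(N))$ satisfies
\[
f(\gamma z)=\leg cd^{2\kappa}(cz+d)^\kappa f(z),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_1(N),
\]
with the quadratic residue symbol of \cite{Shi73}. The function $y^{\kappa/2}|f(x+iy)|$ is bounded on $\HH$. We put $c_f(n)=a_f(n)n^{-(\kappa-1)/2}$. Conjugation by a translation shows that
\begin{equation}\label{eq:translate}
f(z+b/q)\in S_\kappa(\Gamma_1(Nq^2))\qquad(b\in\Z,\ q\ge1).
\end{equation}
If every prime factor of $t$ divides $N$, then $f|U_t=\sum a_f(tn)e(nz)$ lies in $S_\kappa(\Gamma_1(Nt))$; see \cite[Proposition 1.5]{Shi73} for $\kappa\notin\Z$.

For $F,G\in S_\kappa(\Gamma_1(L))$, let $\langle F,G\rangle$ be the mean value of $y^\kappa F\overline G$ on $\Gamma_1(L)\backslash\HH$ for the measure $d^*z=y^{-2}dx\,dy$. The Rankin--Selberg method \cite{Ran39} gives
\begin{equation}\label{eq:RS}
\lim_{X\to\infty}\frac1X\sum_{n\le X}c_F(n)\overline{c_G(n)}=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\langle F,G\rangle .
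\end{equation}
The argument is the same for integral and half-integral $\kappa$: unfold $y^\kappa|F|^2$ against the Eisenstein series at $\infty$, apply the Wiener--Ikehara theorem, and polarise.

\subsubsection{Half-integral weight}
For $\kappa=\nu+\frac12$ with $\nu\in\{0,1\}$, the space $\mathcal U_\kappa(N)$ consists of the cusp forms in the span of the series
\begin{equation}\label{eq:theta}
\sum_{m\in\Z}\psi(m)m^\nu e(tm^2z),
\end{equation}
where $\psi$ is primitive of conductor $r$, $\psi(-1)=(-1)^\nu$ and $4r^2t\mid N$. By \cite{SS77}, $\mathcal U_{1/2}(N)$ is all of $S_{1/2}(\Gamma_1(N))$.

Let $\kappa\ge\frac32$. By an eigenform we mean a form with a nebentypus which is an eigenfunction of the normal operators $T_{p^2}$ for all $p\nmid N$.

\begin{itemize}
\item[(A1)] The space $S_\kappa^*(\Gamma_1(N))$ is spanned by eigenforms. An eigenform $h$ belongs to it if and only if its eigenvalues have modulus at most $2p^{\kappa-1}$. In that case
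\[
|c_h(tm^2)|\le\tau(m)^2|c_h(t)|\qquad(t\in\F,\ (m,N)=1).
\]
This is the Shimura correspondence \cite{Shi73,Cip83} combined with Deligne's bound. For the ``if'' part, note that the series \eqref{eq:theta} of weight $\frac32$ are eigenforms with eigenvalues of modulus $p+1$.

\item[(A2)] (Waldspurger \cite{Wal81}; see also \cite{BM07} and \cite[Appendix 2]{BHM07}.) For an eigenform $h\in S_\kappa^*(\Gamma_1(N))$ there is a newform $\mathbf h$ of weight $2\kappa-1$ and trivial character, whose level is composed of primes dividing $N$, such that
\[
|c_h(t)|^2\ll_h t^\eps|L(\tfrac12,\mathbf h\otimes\chi_t)|\qquad(t\in\F).
\]
Here $\chi_t$ is the character of $\Q(\sqrt t)$.

\item[(A3)] (Heath-Brown \cite[Corollary 2]{HB95}.) For any complex numbers $b_m$,
\[
\sum_{t\le X,\ t\in\F}\Big|\sum_{m\le Y}b_m\leg mt\Big|^2\ll(XY)^\eps(X+Y)\sum_{\substack{m_1,m_2\le Y\\ m_1m_2\text{ a square}}}|b_{m_1}b_{m_2}|.
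\]
\end{itemize}

\subsubsection{Integral weight}
For $\kappa\in\Z$, newform theory provides distinct normalised newforms $f_j$, of levels dividing $N$, and constants $\alpha_{j,d}$ such that
\begin{equation}\label{eq:decomp}
f(z)=\sum_j\sum_{d\mid N}\alpha_{j,d}f_j(dz);\qquad\text{we put}\quad f^\circ=\sum_j\alpha_{j,1}f_j .
\end{equation}
The functions $\lambda_j=c_{f_j}$ are multiplicative and have the following properties.

\begin{itemize}
\item[(B1)] $|\lambda_j(n)|\le\tau(n)$, by \cite{Del74,DS74}.

\item[(B2)] There is $C>0$ such that $|\lambda_j(n)|\gg n^{-C}$ whenever $n\in\F$ and $\lambda_j(n)\ne0$. Indeed, $a_{f_j}(n)$ is then a non-zero integer of a fixed number field, and its conjugates are Hecke eigenvalues of the same weight \cite[Proposition 2.7]{DS74}. So its norm has modulus at least $1$, while each conjugate is $O(n^{\kappa/2})$.

\item[(B3)] $\sum_{p\le x}\lambda_i(p)\overline{\lambda_j(p)}\log p=\ind_{i=j}\,x+o(x)$. This is the prime number theorem for $L(s,f_i\times\bar f_j)$, a consequence of (B1) and the non-vanishing on $\Re s=1$ \cite{Sha81}; see also \cite[\S5]{BD22}.
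\end{itemize}

\subsection{Two sieve bounds}
If $\Phi$ is multiplicative and $0\le\Phi(p^k)\le81$ for all prime powers, then \cite[Theorem III.3.5]{Ten95} gives
\begin{equation}\label{eq:HT}
\sum_{n\le Z}\Phi(n)\ll Z\exp\Big(\sum_{p\le Z}\frac{\Phi(p)-1}p\Big).
\end{equation}
If $P$ is a product of distinct odd primes not exceeding $X$, and $r\ge1$, then \cite[Theorem 2.2]{HR74} gives
\begin{equation}\label{eq:pairs}
\#\{n\le2X:(n(n+r),P)=1\}\ll X\frac r{\varphi(r)}\prod_{p\mid P}\Big(1-\frac1p\Big)^2 .
\end{equation}
Both implied constants are absolute.

\section{Counting sign changes}

The next lemma is our only source of cancellation in short intervals. The trivial bound for its left side is $X\sup|\phi|$.

\begin{lem}\label{le:horo}
Let $L\ge4$, and let $\phi$ be a bounded continuous function on $\HH$ which is invariant under $\Gamma_1(L)$. For every integer $r\ne0$ and every $X\ge2$,
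\[
\int_{1/X}^{2/X}\!\!\int_0^1\phi(x+iy)e(rx)\frac{dx\,dy}{y^2}\ll L\,|r|^{1/4}X^{3/4}(\log X)\sup|\phi|,
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $\Gamma=\Gamma_1(L)$, and let $\Gamma_\infty$ be its subgroup of translations. Put
\[
h(x+iy)=e(rx)\ind_{[1/X,2/X]}(y),\qquad P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h(\gamma z).
\]
By unfolding, the integral equals $\int_{\Gamma\backslash\HH}\phi P\,d^*z$. Since $\Gamma\backslash\HH$ has area $O(L^2)$, it suffices by Cauchy--Schwarz to show that $\|P\|_2^2\ll|r|^{1/2}X^{3/2}\log X$.

Unfolding again gives $\|P\|_2^2=\int_{\Gamma_\infty\backslash\HH}\bar hP\,d^*z$. The identity coset contributes $X/2$. The other cosets correspond to the coprime bottom rows $(c,d)\equiv(0,1)\bmod L$ with $c\ne0$. We group them by $d\bmod c$, write $\gamma z=a/c-1/(c^2(z+d/c))$, and substitute $z\mapsto z-d/c$. The result is
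\[
\|P\|_2^2=\frac X2+\sum_{c\ne0,\ L\mid c}K_cJ_c,
\]
where, with $d\bar d\equiv1\bmod c$,
\[
K_c=\sum_{\substack{d\bmod c,\ (d,c)=1\\ d\equiv1\bmod L}}e\Big(\frac{r(d+\bar d)}c\Big),\qquad
J_c=\int_\HH\overline{h(z)}\,h\Big(\frac{-1}{c^2z}\Big)\,d^*z .
\]
On the support of the last integrand we have $1/X\le y\le2/X$ and $c^2|z|^2\le2$. Hence $J_c=0$ for $|c|>2X$, and $J_c\ll X/|c|$ always. For $c>0$ we detect the congruence on $d$ by additive characters and obtain Kloosterman sums:
\[
K_c=\overline{K_{-c}}=\frac1L\sum_{b\bmod L}e(-b/L)\,S(r+bc/L,r;c).
\]
Weil's bound \cite[Corollary 11.12]{IK04} now gives $|K_{\pm c}|\le\tau(c)|rc|^{1/2}$. Therefore
\[
\|P\|_2^2\ll X+|r|^{1/2}X\sum_{c\le2X}\tau(c)c^{-1/2}\ll|r|^{1/2}X^{3/2}\log X.\qedhere
\]
\end{proof}

By a \emph{divisor sum} we mean a function $v(n)=\sum_{d\mid n}\xi_d$, where the $\xi_d$ are real and all but finitely many vanish. We set $\|v\|=\sum_dd^2|\xi_d|$, so that $|v(n)|\le\|v\|$ and $\|v_1v_2\|\le\|v_1\|\|v_2\|$. To approximate the indicator of $\F$, put
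\[
D=X^{1/200},\qquad\sigma(n)=\ind_{(n,N)=1}\sum_{d^2\mid n,\ d\le D}\mu(d).
\]
This is a divisor sum with $\|\sigma\|\ll D^5=X^{1/40}$ and $|\sigma(n)|\le\tau(n)$. It equals $\ind_\F$ outside the set $\mathcal E$ of integers divisible by some $d^2$ with $d>D$. The set $\mathcal E$ is disjoint from $\F$ and has $O(Z/D)$ elements up to $Z$.

\begin{prop}\label{pr:count}
Let $\kappa\ge1$ and let $f\in S_\kappa(\Gamma_1(N))$ have real coefficients. Let $w\ge0$ be a divisor sum with $\|w\|\le X^{1/1000}$, and let $H\le X^{1/20}$ be a positive integer. Let $g$ be a function supported on $\F\cap[X,2X]$ with $0\le g\le|c_f|w$. Put
\[
\Delta=\sum_{n\ge1}\big(c_f(n)w(n)\sigma(n)\big)^2e^{-n/X},\qquad G_m=\sum_{m<n\le m+H}g(n).
\]
Then, uniformly in $w$, $g$ and $H$,
\begin{equation}\label{eq:count}
H\sum_ng(n)\ll X+(XH\Delta)^{1/2}+\Big(H\big(\Sc_f^\flat(X)+X/D\big)\sum_{m\in\Z}G_m^2\Big)^{1/2}.
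\end{equation}
\end{prop}

\begin{proof}
Write $v(n)=w(n)\sigma(n)=\sum_{d\mid n}\xi_d$, so that $\|v\|\le X^{1/20}$. For $1/X\le y\le2/X$ put
\[
u_y(n)=c_f(n)v(n)(ny)^{(\kappa-1)/2}e^{-2\pi ny},\qquad T_m(y)=\sum_{m<n\le m+H}u_y(n),
\]
with $u_y(n)=0$ for $n\le0$. Let $F_d(z)=d^{-1}\sum_{b\bmod d}f(z+b/d)$ be the part of $f$ supported on the multiples of $d$. Then $\sum_nu_y(n)e(nx)=y^{(\kappa-1)/2}\sum_d\xi_dF_d(x+iy)$, and so
\[
\int_{1/X}^{2/X}\sum_nu_y(n)u_y(n+r)\frac{dy}y
=\sum_{d,d'}\xi_d\xi_{d'}\int_{1/X}^{2/X}\!\!\int_0^1y^\kappa F_d\overline{F_{d'}}\,e(rx)\frac{dx\,dy}{y^2}.
\]
The function $y^\kappa F_d\overline{F_{d'}}$ is bounded independently of $d,d'$, and it is invariant under $\Gamma_1(Nd^2d'^2)$ by \eqref{eq:translate}. For $r\ne0$, Lemma \ref{le:horo} therefore bounds the right side by $O(\|v\|^2|r|^{1/4}X^{3/4}\log X)$. For $r=0$ the left side is $O(\Delta)$. Expanding the square, we get
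\[
\int_{1/X}^{2/X}\sum_mT_m(y)^2\frac{dy}y\ll H\Delta+H^{9/4}\|v\|^2X^{3/4}\log X\ll H\Delta+X.
\]
We fix a value of $y$ for which $\sum_mT_m(y)^2\ll H\Delta+X$.

Deleting a term of a sequence removes at most two sign changes. Once the terms with $n\in\mathcal E$ are deleted, $c_fv$ agrees with $c_fw\ind_\F$. As $w\ge0$, it follows that $c_fv$ has at most $\Sc_f^\flat(X)+O(X/D)$ sign changes in $[X,2X]$.

Consider the $O(X)$ blocks $\{m+1,\dots,m+H\}$ which meet $[X,2X]$. If a block lies inside $[X,2X]$ and $c_fv$ does not take both signs on it, then $G_m\ll|T_m(y)|$, because $1\le ny\le4$ there. Every other block crosses an endpoint or contains a sign change of $c_fv$, so there are $O(H(\Sc_f^\flat(X)+X/D))$ of these. Split the sum $\sum_mG_m=H\sum_ng(n)$ according to the two kinds of block. Cauchy--Schwarz, applied to each part, gives \eqref{eq:count}.
\end{proof}

\section{Proof of Theorem \ref{th:flat} when \texorpdfstring{$\kappa\notin\Z$}{the weight is not integral}}

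In this section $\kappa\ge\frac32$ is not an integer. We shall apply Proposition \ref{pr:count} with $w=1$, for which we need a lower bound for the first moment of $|c_f|$ on $\F$.

\subsection{Moments of the square-free coefficients}

\begin{lem}\label{le:p}
Let $F\in S_\kappa(\Gamma_1(L))$ with $4\mid L$, and let $p\nmid L$. Then
\[
\sum_{n\le X,\ p\mid n}|c_F(n)|^2=\frac1p\sum_{n\le X}|c_F(n)|^2+o(X).
\]
\end{lem}

\begin{proof}
Put $I_b=\langle F(z+b/p),F(z)\rangle$. By \eqref{eq:RS} and the orthogonality of additive characters, the claim is that $I_1+\dots+I_{p-1}=0$. Given $1\le b<p$, choose a negative multiple $u$ of $L$ with $b(1-u)\equiv1\bmod p$. Then
\[
\begin{pmatrix}1&b/p\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&1/p\\0&1\end{pmatrix},
\qquad
\gamma=\begin{pmatrix}1&0\\pu&1\end{pmatrix},\quad
\gamma'=\begin{pmatrix}1+bu&(b-1-bu)/p\\pu&1-u\end{pmatrix},
\]
and $\gamma,\gamma'\in\Gamma_1(L)$. The multiplier of $\gamma$ is $1$. Since $1-u$ is positive and $\equiv1\bmod4$, the multiplier of $\gamma'$ is
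\[
\leg{pu}{1-u}=\leg p{1-u}=\leg{1-u}p=\leg bp .
\]
The substitution $z\mapsto\gamma z$ preserves mean values on $\Gamma(Lp^2)\backslash\HH$, and it gives $I_b=\leg bpI_1$. These numbers sum to zero.
\end{proof}

\begin{lem}\label{le:moments}
If $f\in S_\kappa^*(\Gamma_1(N))$ satisfies \eqref{H}, then
\[
\sum_{n\in\F\cap[X,2X]}|c_f(n)|^2\asymp X,\qquad\sum_{n\in\F\cap[X,2X]}|c_f(n)|^4\ll X^{1+\eps}.
\]
\end{lem}

\begin{proof}
The upper bound for the second moment follows from \eqref{eq:RS}. For the lower bound, start from $\sum_{(n,N)=1}a_f(n)e(nz)$, which is a non-zero cusp form of level $N^3$ by \eqref{H} and \eqref{eq:translate}. Remove from it the terms divisible by $p$, successively for each $p\le Q$ not dividing $N$. Each step multiplies the level by $p^2$, so Lemma \ref{le:p} applies at every step. Thus, for fixed $Q$,
\[
\sum_{\substack{X\le n\le2X,\ (n,N)=1\\ p\mid n\Rightarrow p>Q}}|c_f(n)|^2\sim AX\prod_{p\le Q,\ p\nmid N}\Big(1-\frac1p\Big)\gg\frac X{\log Q},
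\]
where $A>0$ does not depend on $Q$. Any $n$ in this sum which is not square-free has the form $tm^2$ with $t\in\F$ and $m>Q$. Writing $f$ as a sum of eigenforms and using (A1) and \eqref{eq:RS}, we see that such $n$ contribute
\[
\ll\sum_{m>Q}\tau(m)^4X/m^2\ll XQ^{-1/2}.
\]
A large fixed $Q$ gives the lower bound.

For the fourth moment, (A1) and (A2) reduce us to the well-known estimate
\begin{equation}\label{eq:L2}
\sum_{t\le2X,\ t\in\F}|L(\tfrac12,\mathbf h\otimes\chi_t)|^2\ll X^{1+\eps},
\end{equation}
whose proof we recall. For $t\equiv\pm1\bmod4$ we have $L(s,\mathbf h\otimes\chi_t)=\sum_m\lambda^\pm(m)\leg mtm^{-s}$, where $\lambda^+$ and $\lambda^-$ are the normalised coefficients of the newforms $\mathbf h$ and $\mathbf h\otimes\chi_{-4}$. The conductor is $O(X^2)$. Truncating the approximate functional equation \cite[Theorem 5.3]{IK04} and writing its cut-off as a Mellin integral, we obtain
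\[
|L(\tfrac12,\mathbf h\otimes\chi_t)|^2\ll1+X^{2\eps}\int_\R\Big|\sum_{m\le X^{1+\eps}}\frac{\lambda^\pm(m)}{m^{1/2+\eps+iu}}\leg mt\Big|^2e^{-|u|}\,du .
\]
Summing over $t$ by (A3) and (B1) gives \eqref{eq:L2}, after $\eps$ is renamed.
\end{proof}

\subsection{Conclusion}
Let $\eps<1/1200$. In Proposition \ref{pr:count} take $w=1$, $H=\lfloor X^{4\eps}\rfloor$, and $g=|c_f|$ on $\F\cap[X,2X]$. By \eqref{eq:RS} we have $\Delta\ll X^{1+\eps}$. Lemma \ref{le:moments} and H\"older's inequality give
\[
\sum g\ge\Big(\sum g^2\Big)^{3/2}\Big(\sum g^4\Big)^{-1/2}\gg X^{1-\eps},\qquad\sum_mG_m^2\le H^2\sum g^2\ll H^2X .
\]
So \eqref{eq:count} yields
\[
X^{1+3\eps}\ll X^{1+5\eps/2}+X^{1/2+6\eps}\big(\Sc_f^\flat(X)+X/D\big)^{1/2},
\]
and hence $\Sc_f^\flat(X)\gg X^{1-6\eps}$.\qed

\section{Theta series}\label{se:theta}

We prove the first case of Theorem \ref{th:main}. Let $0\ne f\in\mathcal U_\kappa(N)$ have real coefficients. By \eqref{eq:theta}, they are supported on the integers $ts^2$ with $t$ in a finite set of square-free numbers, and $s^{-\nu}a_f(ts^2)$ is periodic in $s$ for each $t$. In particular $\Nc_f(X)\ll\sqrt X$.

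Since $f$ vanishes at the cusp $0$, the sum $\sum a_f(n)e^{-2\pi ny}$ tends to $0$ as $y\to0$. The coefficients must therefore take both signs. By periodicity, there is a constant $C'$ such that each sign occurs in every subinterval of $[X,2X]$ of length $C'\sqrt X$. Hence $\Sc_f(X)\gg\sqrt X\gg\Nc_f(X)$.\qed

\section{Proof of Theorem \ref{th:flat} when \texorpdfstring{$\kappa\in\Z$}{the weight is integral}}\label{se:int}

For a newform $f_j$ define
\[
\delta_j(X)=\prod_{p\le X,\ p\nmid N,\ \lambda_j(p)=0}\Big(1-\frac1p\Big).
\]
This is non-increasing in $X$, and $\delta_j(X)\gg1/\log X$. Applying \eqref{eq:HT} to the indicator of $\lambda_j(n)\ne0$ gives
\begin{equation}\label{eq:support}
\#\{n\le2X:\lambda_j(n)\ne0\}\ll X\delta_j(X).
\end{equation}
The matching lower bound is as follows.

\begin{prop}\label{pr:int}
Let $\kappa\in\Z$ and let $f\in S_\kappa(\Gamma_1(N))$ have real coefficients. Suppose that
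\[
c_f(n)=\sum_{j=1}^s\alpha_j\lambda_j(n)\qquad\text{for }(n,N)=1,
\]
where $s\ge1$, the $\alpha_j$ are non-zero, and the $f_j$ are distinct newforms of weight $\kappa$ and level dividing $N$. Then $\Sc_f^\flat(X)\gg X\max_j\delta_j(X)$.
\end{prop}

This implies Theorem \ref{th:flat} in integral weight. Indeed, $f$ and $f^\circ$ have the same coefficients at the integers prime to $N$, and $f^\circ\ne0$ by \eqref{H}. Taking maxima over the newforms occurring in $f^\circ$, we find from the proposition and \eqref{eq:support} that
\[
\frac X{\log X}\ll X\max_j\delta_j(X)\ll\Sc_f^\flat(X)\le\Nc_f^\flat(X)\le\Nc_{f^\circ}(X)\ll X\max_j\delta_j(X).
\]
The rest of the section proves the proposition.

\subsection{Setting up the sieve}
Given $X$, number the forms so that $\delta:=\delta_1(X)$ is the largest of the $\delta_j(X)$. There are finitely many numberings, so this does not affect the implied constants. Let $R=X^\eta$, where $\eta>0$ is small and fixed, and put
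\[
\mathcal A=\{a\in\F:a\le R,\ \lambda_1(a)\ne0\},\qquad V(a)=\Big(\sum_j|\alpha_j\lambda_j(a)|^2\Big)^{1/2}.
\]
For $a\in\mathcal A$ the numbers $\beta_j(a)=\alpha_j\lambda_j(a)/V(a)$ form a unit vector. By multiplicativity and (B1),
\begin{equation}\label{eq:bilinear}
\frac{c_f(ab)}{V(a)}=\sum_j\beta_j(a)\lambda_j(b)\ll\tau(b)\qquad(a\in\mathcal A,\ ab\in\F).
\end{equation}
Fix a smooth real function $W$, supported in $[-1,1]$, with $W(0)=1$. Define
\[
\rho(b)=\Big(\sum_{d\mid b}\mu(d)W\Big(\frac{\log d}{\log R}\Big)\Big)^2,\qquad
w(n)=\sum_{ab=n,\ a\in\mathcal A}\frac{\rho(b)}{V(a)} .
\]
Then $w$ is a non-negative divisor sum. We have $\|\rho\|\ll R^6$, and $V(a)\gg R^{-C}$ by (B2), so $\|w\|\ll R^{C+9}$. We choose $\eta=1/(2000(C+9))$, which ensures that $\|w\|\le X^{1/1000}$.

If $n\in[X,2X]$ has the form $ap$ with $a\in\mathcal A$, put $g(n)=|c_f(n)|/V(a)$; otherwise put $g(n)=0$. In such a factorisation $p\ge X/R>\max(R,N)$. Hence the factorisation is unique, $n\in\F$, and $\rho(p)=1$. It follows that $g\le|c_f|w$. Also $g\ll1$ by \eqref{eq:bilinear}. It remains to estimate the three sums in \eqref{eq:count}.

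\subsection{Lower bound for \texorpdfstring{$g$}{g}}
By \eqref{eq:bilinear} and (B3), which applies uniformly to the unit vectors $(\beta_j(a))_j$,
\[
\sum_ng(n)\gg\sum_ng(n)^2=\sum_{a\in\mathcal A}\ \sum_{X/a\le p\le2X/a}\Big|\sum_j\beta_j(a)\lambda_j(p)\Big|^2\gg\frac X{\log X}\sum_{a\in\mathcal A}\frac1a .
\]
Every $n\in\F$ with $n\le R$ is an element of $\mathcal A$ times a product of primes at which $\lambda_1$ vanishes. So
\[
\log R\ll\sum_{n\le R,\ n\in\F}\frac1n\le\frac1\delta\sum_{a\in\mathcal A}\frac1a,
\]
and we conclude that
\begin{equation}\label{eq:lower}
\sum_ng(n)\gg\delta X.
\end{equation}

\subsection{Upper bound for \texorpdfstring{$\Delta$}{the diagonal}}
Write $W(u)=\int_\R\widehat W(t)e^{itu}dt$, where $\widehat W$ decays faster than any power. Then
\[
\sum_{d\mid b}\mu(d)W\Big(\frac{\log d}{\log R}\Big)=\int_\R\widehat W(t)\prod_{p\mid b}\big(1-p^{it/\log R}\big)\,dt.
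\]
The factor at $p$ has modulus at most $m_t(p):=\min(2,|t|\log p/\log R)$. By Cauchy--Schwarz, $\rho(b)\ll\int|\widehat W(t)|\prod_{p\mid b}m_t(p)^2dt$. Together with \eqref{eq:bilinear}, this gives for $n\in\F$
\[
|c_f(n)|w(n)\ll\sum_{ab=n,\ \lambda_1(a)\ne0}\tau(b)\rho(b)\ll\int_\R|\widehat W(t)|\prod_{p\mid n}\big(\ind_{\lambda_1(p)\ne0}+2m_t(p)^2\big)\,dt .
\]
Let $\Phi_t(n)$ be the square of the last product. This function is multiplicative, it is at most $81$ on prime powers, and $\Phi_t(p)\le\ind_{\lambda_1(p)\ne0}+40m_t(p)$. Splitting the primes at $R^{1/(1+|t|)}$ and using Mertens' estimates, we find for $Z\ge X$ that
\[
\sum_{p\le Z}\frac{m_t(p)}p\le2\log\frac{(1+|t|)\log Z}{\log R}+O(1).
\]
Therefore, by Cauchy--Schwarz and \eqref{eq:HT},
\begin{align*}
\sum_{n\le Z,\ n\in\F}c_f(n)^2w(n)^2&\ll\int_\R|\widehat W(t)|\sum_{n\le Z}\Phi_t(n)\,dt\\
&\ll\delta Z\Big(\frac{\log Z}{\log R}\Big)^{80}\int_\R|\widehat W(t)|(1+|t|)^{80}dt\ll\delta Z\Big(\frac{\log Z}{\log X}\Big)^{80}.
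\end{align*}
Taking $Z=X,2X,4X,\dots$ shows that the terms $n\in\F$ contribute $O(\delta X)$ to $\Delta$. All other non-zero terms have $n\in\mathcal E$, and by (B1) they contribute
\[
\ll\|w\|^2\sum_{n\in\mathcal E}\tau(n)^4e^{-n/X}\ll X^{1+1/500-1/200+\eps}\ll\delta X.
\]
Thus
\begin{equation}\label{eq:upper}
\Delta\ll\delta X.
\end{equation}

\subsection{Short interval estimate}
Let $\mathcal B_j$ be the set of $n\in\F\cap[X,2X]$ with $\lambda_j(n)\ne0$, so that $g\ll\sum_j\ind_{\mathcal B_j}$. By \eqref{eq:support}, $\mathcal B_j$ has $O(\delta X)$ elements. None of them is divisible by a prime occurring in $\delta_j(X)$. So by \eqref{eq:pairs} there are $O(\delta^2Xr/\varphi(r))$ pairs in $\mathcal B_j$ with difference $r\ge1$. Since $\sum_{r\le H}r/\varphi(r)\ll H$, we obtain
\begin{equation}\label{eq:short}
\sum_mG_m^2\ll\sum_j\sum_m\big|\mathcal B_j\cap(m,m+H]\big|^2\ll X\big(\delta H+\delta^2H^2\big).
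\end{equation}

\subsection{Conclusion}
Take $H=\lceil K/\delta\rceil$, where $K\ge1$ is a constant. Then $K\le\delta H\le2K$ and $H\ll K\log X$, so Proposition \ref{pr:count} applies for large $X$. Inserting \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:short} into \eqref{eq:count}, we get
\[
KX\ll K^{1/2}X+K\big(XH(\Sc_f^\flat(X)+X/D)\big)^{1/2},
\]
with an implied constant independent of $K$. For a large fixed $K$ it follows that $\Sc_f^\flat(X)+X/D\gg X/H\gg\delta X$. As $X/D=o(\delta X)$, Proposition \ref{pr:int} is proved, and with it Theorem \ref{th:flat}.\qed

\section{Deduction of Theorem \ref{th:main}}\label{se:deduce}

The case $f\in\mathcal U_\kappa(N)$ was settled in Section \ref{se:theta}. For the other cases, note that passing to a subsequence cannot increase the number of sign changes. Hence
\begin{equation}\label{eq:Ut}
\Sc_f(X)\ge\Sc^\flat_{f|U_t}(X/t)
\end{equation}
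whenever $t$ is composed of primes dividing $N$.

\subsection{Half-integral weight}
Let $\kappa\notin\Z$ and $f\notin\mathcal U_\kappa(N)$, so that $\kappa\ge\frac32$. Write $f=\theta+f^*$ with $\theta\in\mathcal U_\kappa(N)$ and $0\ne f^*\in S_\kappa^*(\Gamma_1(N))$. Conjugation of the Fourier coefficients is an anti-unitary map preserving $\mathcal U_\kappa(N)$, so $f^*$ has real coefficients.

Choose $t$, composed of primes dividing $N$, such that $a_{f^*}(tn_0)\ne0$ for some $n_0$ prime to $N$. Then $f^*|U_t$ satisfies \eqref{H}. The operator $U_t$ multiplies the nebentypus by $\chi_t$, and the formula of \cite[Theorem 1.7]{Shi73} shows that it commutes with $T_{p^2}$ for $p\nmid N$. The eigenvalue criterion in (A1) therefore gives $f^*|U_t\in S_\kappa^*(\Gamma_1(Nt))$. By Theorem \ref{th:flat} and \eqref{eq:Ut}, $\Sc_{f^*}(X)\gg X^{1-\eps}$. The coefficients of $f$ and $f^*$ differ at $O(\sqrt X)$ indices in $[X,2X]$, so $\Sc_f(X)\gg X^{1-\eps}$ too.

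\subsection{Integral weight}
Let $f_j$ be any newform which occurs in \eqref{eq:decomp}, and let $t$ be the least $d$ with $\alpha_{j,d}\ne0$. For $(n,N)=1$ we have
\[
a_f(tn)=\sum_i\Big(\sum_{d\mid t}\alpha_{i,d}\,a_{f_i}(t/d)\Big)a_{f_i}(n),
\]
and the inner sum for $i=j$ equals $\alpha_{j,t}\ne0$. Proposition \ref{pr:int}, applied to $f|U_t$, and \eqref{eq:Ut} give
\[
\Sc_f(X)\gg X\delta_j(X/t)\ge X\delta_j(X).
\]
This holds for every such $j$, whereas $\Nc_f(X)\ll X\max_j\delta_j(X)$ by \eqref{eq:decomp} and \eqref{eq:support}. Hence $\Sc_f(X)\gg\Nc_f(X)$. Since $\delta_j(X)\gg1/\log X$, we also have $\Sc_f(X)\gg X^{1-\eps}$. Theorem \ref{th:main} follows.\qed

\end{document}
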